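\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{quoted}{Theorem}
\renewcommand{\thequoted}{\Alph{quoted}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\JS{\mathrm{JS}}
\def\js{\mathrm{js}}
\def\cl{\mathrm{cl}}
\def\si{\mathrm{si}}
\def\ex{\mathrm{ex}}
\def\eps{\varepsilon}
\def\B{\mathsf{B}}
\def\PG{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\N{\mathsf{N}}
\def\C{\mathcal{C}}
\def\M{\mathcal{M}}

\begin{document}

\title[Stirling triangles and uniform geometric lattices]{Stirling triangles and the classification of uniform geometric lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
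The Stirling numbers of the two kinds form inverse matrices because they are the Whitney numbers of the partition lattices, whose upper intervals are again partition lattices. We determine how far this explanation extends. An infinite family of geometric lattices with one member of each rank, closed under upper intervals, is a fixed truncation of the Boolean lattices, of the subspace lattices over a finite field, or of the Dowling lattices of a finite group. No modularity, supersolvability or representability is assumed. This answers a question of Stanley for infinite families. We also give a classification for single lattices of large rank, and we find all the number triangles that arise. The Jacobi-Stirling numbers are not among them, although they are the Whitney numbers of a uniform family of posets.
\end{abstract}

\maketitle

\section{Introduction}

Every sequence of weights $\omega=(\omega_k)_{k\ge0}$ defines two mutually inverse triangles of numbers:
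\begin{equation}\label{eq:def}
x^n=\sum_{k=0}^nS_\omega(n,k)\prod_{i=0}^{k-1}(x-\omega_i),\qquad
\prod_{i=0}^{n-1}(x-\omega_i)=\sum_{k=0}^ns_\omega(n,k)x^k .
\end{equation}
The first one satisfies $S_\omega(n,k)=S_\omega(n-1,k-1)+\omega_kS_\omega(n-1,k)$, so that
\begin{equation}\label{eq:gf}
\sum_{n\ge k}S_\omega(n,k)x^{n-k}=\frac1{(1-\omega_0x)\cdots(1-\omega_kx)} .
\end{equation}
The weights $k$ give the Stirling numbers, and the weights $k^2$ give the central factorial numbers of even indices. The weights $k(k+z)$ give the Jacobi-Stirling numbers $\JS_n^k(z)$ and $\js_n^k(z)$ of Everitt et al.\ \cite{EKLWY}. Gelineau and Zeng \cite{GZ}, extending work of Andrews and Littlejohn \cite{AL}, placed these three cases in one combinatorial theory, with partitions for the second kind and permutations for the first kind.

For the Stirling numbers, a single object accounts for both kinds and for their inversion. All lattices below are finite.

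\begin{definition}
A geometric lattice is \emph{uniform} if any two upper intervals $[x,\hat1]$ of the same rank are isomorphic. A \emph{uniform family} is a sequence $(L_n)_{n\ge0}$ of geometric lattices such that $L_n$ has rank $n$ and each of its upper intervals of rank $j$ is isomorphic to $L_j$.
\end{definition}

For a uniform family, let $W(n,k)$ be the number of elements $x$ of corank $k$ in $L_n$, and let $w(n,k)$ be the sum of $\mu(\hat0,x)$ over these elements. These are the \emph{Whitney numbers} of the second and first kinds. As Dowling observed \cite{Do}, they form inverse matrices:
\begin{equation}\label{eq:inv}
\sum_kw(n,k)W(k,j)=\sum_{\mathrm{corank}\,y=j}\ \sum_{x\le y}\mu(\hat0,x)=\delta_{n,j}.
\end{equation}
Table~\ref{tab} lists the three \emph{classical families}. In each of them $W=S_\omega$ and $w=s_\omega$. When $G$ is trivial, $\Q_n(G)$ is the lattice of partitions of an $(n+1)$-set and $W(n,k)$ is the Stirling number $S(n+1,k+1)$.

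\begin{table}[ht]
\caption{The classical families}\label{tab}
\begin{tabular}{l|l|c|c}
$L_n$ & & atoms & $\omega_k$\\ \hline
$\B_n$ & subsets of an $n$-set & $n$ & $1$\\
$\PG_n(q)$ & subspaces of $\mathbb F_q^{\,n}$ & $(q^n-1)/(q-1)$ & $q^k$\\
$\Q_n(G)$ & Dowling lattice of a group $G$ of order $\gamma$ & $n+\gamma\binom n2$ & $1+\gamma k$
\end{tabular}
\end{table}

Further examples come from truncation. If $\N$ is a classical family and $c\ge0$, let $\N_n^c$ be obtained from $\N_{n+c}$ by deleting the elements of coranks $1,\dots,c$. Then $(\N_n^c)_{n\ge0}$ is a uniform family. For example, the partition lattices with $c=1$ give the rows $(1,6,1)$ and $(1,25,10,1)$ of $W$ for $n=2$ and $n=3$.

This leads to three questions.
\begin{itemize}
\item Are there other uniform families?
\item Can the uniform geometric lattices be classified? This is asked by Stanley \cite[Exercise 3.130]{St}.
\item Which triangles \eqref{eq:def} are Whitney numbers of this kind? In particular, do the Jacobi-Stirling numbers occur?
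\end{itemize}

Our main result answers the first question, and hence the second for infinite families.

\begin{theorem}\label{thm:main}
For every uniform family $(L_n)$ there are a classical family $\N$ and an integer $c\ge0$ such that $L_n\cong\N_n^c$ for all $n$.
\end{theorem}

A single uniform lattice can be much less orderly. Every projective plane is one, and so is the lattice of the Witt design $S(5,8,24)$. We show that such examples are sporadic. Call a geometric lattice of rank at least $4$ \emph{locally projective} if its upper intervals of rank $4$ are all isomorphic to $\PG_4(q)$ for some $q$. Affine geometries of rank at least $5$ are examples.

\begin{theorem}\label{thm:finite}
Fix $\ell\ge2$, and consider the uniform geometric lattices whose upper intervals of rank $2$ have at most $\ell$ atoms. With finitely many exceptions, each of them is a truncation (possibly trivial) of a Boolean lattice, of a Dowling lattice, or of a uniform locally projective lattice.
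\end{theorem}

The earlier results known to us need further hypotheses. Aigner \cite{Ai} characterized the partition lattices among the uniform lattices. Kahn and Kung classified the classes of geometries that are closed under minors and direct sums and have a universal model in each rank \cite{KK1}, and also the modularly complemented geometric lattices \cite{KK2}. Supersolvable uniform families appear in Hopkins's study of upho lattices \cite{Ho}. The truncated families lie outside these settings.

Our proof starts from the growth rate theorem of Geelen, Kung and Whittle \cite{GKW}. Propositions \ref{prop:exp} and \ref{prop:quad} use the idea of stacking elements over a spanning geometry, which is due to Geelen and Nelson \cite{GN1,GN2}. In particular, \cite{GN1} already describes the densest members of exponentially dense classes as bounded projections of projective geometries. The recovery of a group in Lemma \ref{lem:group} follows the pattern of \cite{KK1}.

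In Section 2 we prove a stronger, numerical form of Theorem \ref{thm:main}. In Section 3 we deduce Theorem \ref{thm:finite}. In Section 4 we answer the third question, and we realize the Jacobi-Stirling numbers as Whitney numbers of posets.

\section{Infinite families}

Only the numbers of covers will matter.

\begin{theorem}\label{thm:num}
Let $(L_n)_{n\ge0}$ be geometric lattices, with $L_n$ of rank $n$. Suppose that there are numbers $a_j$ such that, in every $L_n$, each element of corank $j$ is covered by exactly $a_j$ elements. Then there are a classical family $\N$ and an integer $c\ge0$ such that every $\N_j^c$ is isomorphic to an upper interval of some $L_n$.
\end{theorem}

This implies Theorem \ref{thm:main}, since in a uniform family every upper interval of rank $j$ is isomorphic to $L_j$.

\subsection{Preliminaries}
We use the language of matroids \cite{Ox}, and we denote a simple matroid and its lattice of flats by the same symbol. We write $r$ for rank, $\cl$ for closure, $\si$ for simplification, and $\eps(M)$ for the number of points of $M$. A line is \emph{long} if it has at least three points. The \emph{excess} of a nonloop $e$ is
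$$
\ex_M(e)=\eps(M)-\eps(M/e)-1=\sum_{\text{lines }\Lambda\ni e}\bigl(\eps(M|\Lambda)-2\bigr).
$$
It cannot increase when we restrict $M$ to a set containing $e$.

Disjoint sets $X,Y$ are \emph{skew} if $r(X\cup Y)=r(X)+r(Y)$. In that case $(M/X)|Y=M|Y$. We often use the fact that
\begin{equation}\label{eq:cap}
\cl(I)\cap\cl(J)=\cl(I\cap J)\qquad\text{if $I\cup J$ is independent.}
\end{equation}
Thus an element spanned by an independent set is spanned by a smallest subset of it, called its \emph{support}.

The geometry $\Q_n(G)$ has \emph{joints} $b_1,\dots,b_n$ and \emph{edges} $(u,v,g)=(v,u,g^{-1})$, where $u\ne v$ and $g\in G$. Its long lines are the \emph{joint lines} $\{b_u,b_v\}\cup\{(u,v,g):g\in G\}$ and the triples $\{(u,v,g),(v,w,h),(u,w,gh)\}$. A flat of corank $k$ is given by a partition of $[n]$ into a possibly empty zero block and $k$ other blocks, together with a function $\phi:[n]\to G$. It consists of all joints and edges of the zero block, and of the edges $(u,v,\phi(u)^{-1}\phi(v))$ inside the other blocks. For trivial $G$ we write $\Q_n$. This is the cycle matroid of the complete graph on $\{0,1,\dots,n\}$, and $b_v$ is the edge $0v$.

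Call a set \emph{line-closed} if it contains the line through any two of its points.

\begin{lemma}\label{lem:line}
In a classical geometry, every line-closed set is a flat.
\end{lemma}

\begin{proof}
This is clear for $\B_n$ and $\PG_n(q)$. Let $X$ be line-closed in $\Q_n(G)$. The edges of $X$ form a graph on $[n]$ whose components are complete. If a component carries a joint of $X$, or two edges with the same ends, then all its joints and edges are in $X$. There is at most one such component. In any other component each pair of vertices carries exactly one edge, and the labels multiply along triangles. So they have the form $\phi(u)^{-1}\phi(v)$.
\end{proof}

We shall use three known theorems.

\begin{quoted}[Geelen, Kung and Whittle \cite{GKW}]\label{A}
Let $\M$ be a minor-closed class of matroids that does not contain all simple matroids of rank $2$. Then there is a constant $\kappa$ for which one of the following holds:
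\begin{itemize}
\item[(i)] $\eps(M)\le\kappa\,r(M)$ for all $M\in\M$;
\item[(ii)] $\eps(M)\le\kappa\,r(M)^2$ for all $M\in\M$, and $\M$ contains all graphic matroids;
\item[(iii)] for some prime power $q$, $\eps(M)\le\kappa\,q^{r(M)}$ for all $M\in\M$, and $\M$ contains all matroids representable over $\mathbb F_q$.
\end{itemize}
\end{quoted}

\begin{quoted}[Geelen, Gerards and Whittle \cite{GGW}]\label{B}
Given $m,\ell,k$, every matroid of sufficiently large rank with no $\Q_m$-minor and no $(\ell+1)$-point line as a minor has $k$ disjoint cocircuits.
\end{quoted}

\begin{quoted}[Ramsey; Graham and Rothschild \cite{GR}; Graham, Leeb and Rothschild \cite{GLR}]\label{C}
Let $\N$ be a classical family, let $k\le m$, and let $n$ be sufficiently large. For every $2$-colouring of the flats of corank $k$ of $\N_n$, there is a flat of corank $m$ such that all flats of corank $k$ containing it have the same colour.
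\end{quoted}

For $\B$ this is Ramsey's theorem. For $\PG(q)$ it is the Ramsey theorem for vector spaces, applied to annihilators. For $\Q(G)$ it is the theorem on parameter sets, with alphabet $G\cup\{0\}$, the single constant $0$, and $G$ acting by multiplication. Indeed, the $k$-parameter sets then correspond to the flats of corank $k$, with inclusion reversed.

\subsection{Spanning subgeometries}
Assume the hypotheses of Theorem \ref{thm:num}. Let $\C$ be the class of matroids whose lattice of flats is an upper interval of some $L_n$, and let $\M$ be the class of their minors. The class $\C$ is closed under contraction and simplification. A member of $\C$ of rank $n$ has $a_n$ points, each of excess
$$\delta_n=a_n-a_{n-1}-1\ge0.$$
Every minor is obtained by contracting and then restricting to a spanning set. So a member of $\M$ of rank $n$ is a spanning restriction of a member of $\C$, and it has at most $a_n$ points. In particular lines have at most $a_2$ points, and Theorem \ref{A} applies to $\M$.

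Let $\N_n$ be $\B_n$ in case (i), $\Q_n$ in case (ii), and $\PG_n(q)$ in case (iii). Then $\N_n\in\M$ for all $n$. Let $c$ be the largest integer such that $\N_n^c\in\M$ for all $n\ge2$. It exists because $\N_2^c$ has at least $c+2$ points.

\begin{definition}
A \emph{pair} of rank $n\ge2$ is a matroid $M\in\C$ of rank $n$ together with a subset $R$ such that $M|R\cong\N_n^c$. The \emph{length} of an element of $M$ is the least size of a subset of $R$ that spans it.
\end{definition}

Pairs exist in every rank. If $F\subseteq R$ and $r(M/F)\ge2$, we obtain a pair $(M,R)/F$ by taking $M/F$ with one element from each point of $(M|R)/F$. If $I\subseteq R$ is a smallest set spanning $x$ and $I'\subseteq I$, then $x$ has length $|I|-|I'|$ in $(M,R)/I'$. If all elements have length at most $1$, then $\si(M)\cong\N_n^c$.

The maximality of $c$ is used only in the following lemma.

\begin{lemma}\label{lem:short}
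For every $j$ there is an integer $\rho(j)\ge j$ such that, in a pair of rank $n\ge\rho(j)$, every element has length at most $n-j$.
\end{lemma}

\begin{proof}
We may increase $j$, so assume that $j\ge3$ and $\N_{j-1}^{c+1}\notin\M$. Let $x$ be an element. The hyperplanes of $M|R$ are the flats of corank $c+1$ of $\N_{n+c}$. Colour them according to whether they span $x$. By Theorem \ref{C}, if $n$ is large, there is a flat $F$ of $M|R$ of rank $n-j$ such that all hyperplanes containing $F$ have the same colour.

Suppose that none of them spans $x$. Then, in $M/F$, the element $x$ is spanned by no subset of $R$ of rank less than $j$. Contracting $x$ therefore truncates $(M|R)/F$, and $\N_{j-1}^{c+1}\in\M$, a contradiction.

So all of them span $x$. Choose in $R$ a basis of $M/F$. The support of $x$ in this basis is empty, that is, $x\in\cl(F)$.
\end{proof}

We now treat the three cases separately. In each case it suffices to find the required truncations in $\C$ for arbitrarily large ranks, because $\C$ is closed under contraction.

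\subsection{Linear growth}

\begin{proposition}\label{prop:lin}
In case \textup{(i)}, $\B_n^c\in\C$ for all $n$.
\end{proposition}

\begin{proof}
We first show that $\delta_n$ is eventually constant. Let $M\in\C$ be simple of rank $n\ge3$, and let $e$ be a point. Choose $n-2$ long lines through $e$, or all of them if there are fewer. They span a proper flat, which is unchanged when we contract an element outside it. Hence
$$\delta_{n-1}\ge\min(\delta_n,n-2).$$
By induction, $\delta_j\ge\min(\delta_n,j-1)$ for $2\le j\le n$. If the $\delta_n$ were unbounded, we would get $\delta_j\ge j-1$ for all $j$, against $a_n\le\kappa n$. So they are bounded, and then the inequality shows that they are eventually nonincreasing. Thus $\delta_n=\delta$ for all $n\ge n_0$, for some $n_0\ge2$.

Next we show that $\delta=0$. Suppose that $\delta>0$. The class $\M$ omits some $\Q_m$, so by Theorem \ref{B} some $M\in\C$ has $n_0+1$ disjoint cocircuits. Contract the elements outside their union and simplify. Now $M\in\C$ is simple, and its ground set is partitioned into $n_0+1$ cocircuits. Let $F$ be one of them and let $D$ be its complement.

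The set $F$ is a flat, being the intersection of the complements of the other cocircuits. The matroid $M/F$ has $n_0$ disjoint cocircuits, so its rank is at least $n_0$. A circuit never meets a cocircuit in exactly one element, so every long line lies inside $F$ or inside $D$.

Choose a maximal independent set $X\subseteq F$ such that $(M/X)|D$ is simple. There are two cases.
\begin{itemize}
\item Suppose that $X$ spans $F$, and take $f\in X$. In $M/(X\setminus f)$, the set $F$ is reduced to the single point $f$. Contracting $f$ identifies no two elements of $D$. So $f$ has excess $0$ in a member of $\C$ of rank greater than $n_0$, a contradiction.
\item Otherwise take $f\in F\setminus\cl(X)$. By maximality, $f$ lies in $M/X$ on the line through two elements $x,y\in D$. The excess of $x$ in $M|D$ is $\delta$. Its excess in $(M/X)|D$ is at least $\delta$, because this matroid still has $|D|$ points, and its contraction by $x$ has no more points than $(M|D)/x$. Since $F$ is a flat, $f$ is parallel in $M/X$ to no element of $D$. Hence $\ex_{M/X}(x)\ge\delta+1$. This is a contradiction, since $r(M/X)\ge n_0$.
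\end{itemize}

So members of $\C$ of rank at least $n_0$ have no long line. Take a pair of rank at least $\rho(n_0)$. If it had an element of length at least $2$, then by Lemma \ref{lem:short} some contraction of rank at least $n_0$ would have an element of length exactly $2$, and hence a long line. So all lengths are at most $1$.
\end{proof}

\subsection{Exponential growth}

\begin{proposition}\label{prop:exp}
In case \textup{(iii)}, $\PG_n^c(q)\in\C$ for all $n$.
\end{proposition}

\begin{proof}
Otherwise there is $n_1\ge2$ such that every pair of rank at least $n_1$ has an element of length at least $2$. Choose $t$ with $q^{t-1}>\kappa$. Put $j_t=n_1$ and $j_{i-1}=\rho(j_i)$ for $1\le i\le t$, and take a pair $(M,R)$ of rank $n\ge j_0$.

Apply Lemma \ref{lem:short} $t$ times. This gives flats $\emptyset=F_0\subset F_1\subset\dots\subset F_t$ of $M|R$, with $F_i$ of corank at least $j_i$, and elements $x_1,\dots,x_t$ such that
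\begin{equation}\label{eq:stack}
x_i\in\cl(F_i),\qquad x_i\notin\cl(F_{i-1}\cup p)\quad\text{for all }p\in R.
\end{equation}
The set $X=\{x_1,\dots,x_t\}$ is independent. Its closure contains no $p\in R$. Indeed, if $i$ is least with $p\in\cl\{x_1,\dots,x_i\}$, then by exchange $x_i\in\cl(F_{i-1}\cup p)$, against \eqref{eq:stack}.

Suppose that two distinct points $p,p'\in R\setminus F_t$ are parallel in $M/X$. Then $p'\in\cl(F_t\cup p)$. The set $F_t\cup p$ has rank less than $n$, so this relation also holds in the untruncated projective geometry. Therefore the line $pp'$ meets $F_t$ in a point $f$. Now $f\in\cl(X\cup p)\setminus\cl(X)$, so $p\in\cl(X\cup f)\subseteq\cl(F_t)$, a contradiction.

It follows that
$$\kappa q^{n-t}\ge\eps(M/X)\ge|R\setminus F_t|\ge q^{n-1},$$
contrary to the choice of $t$.
\end{proof}

\subsection{Quadratic growth}
We are now in case (ii). In a pair of rank $n$, the set $R$ is the edge set of a complete graph on $\{0\}\cup V$, where $|V|=n+c$. Its independent subsets are the forests with at most $n$ edges. For $U\subseteq V$, let $b(U)$ be the set of joints $b_u=0u$ with $u\in U$. We identify a support consisting of joints with the corresponding set of vertices. Since $a_n\le\kappa n^2$, we can fix $m\ge1$ with
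\begin{equation}\label{eq:m}
2^m>a_{m+1}.
\end{equation}

\begin{definition}
A \emph{tower} of height $t$ in a pair of rank $n\ge t(m+1)$ consists of disjoint sets $V_1,\dots,V_t\subseteq V$, each of size $m+1$, and elements $x_1,\dots,x_t$. We require that $x_i$ is spanned by $b(V_1\cup\dots\cup V_i)$, with a support that contains $V_i$.
\end{definition}

\begin{lemma}\label{lem:tower}
No pair has a tower of height $2^m$.
\end{lemma}

\begin{proof}
Suppose that there is one, and put $t=2^m$. Restrict $M$ to the flat spanned by $b(V_1\cup\dots\cup V_t)$. In this flat, every forest of the complete graph on $\{0\}\cup V_1\cup\dots\cup V_t$ is independent. Write $V_1=\{u_0,\dots,u_m\}$, and let
$$Y=\cl(b(V_1)),\qquad Y_0=\cl(b(V_1\setminus u_0)).$$
For $i=2,\dots,t$ in turn, we shall merge each vertex of $V_i$, by contracting an edge, with $0$ or with a vertex of $V_1$. We do this so that $x_1,\dots,x_i$ become distinct points of $Y\setminus Y_0$. Such contractions do not change the fact that the support of a later $x_h$ contains $V_h$. At the end we have a minor of rank $m+1$ with at least $2^m$ points, against \eqref{eq:m}.

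Initially $x_1\in Y\setminus Y_0$. Suppose that $V_2,\dots,V_{i-1}$ have been treated, and write $V_i=\{v_0,\dots,v_m\}$. For $\eta\in\{0,1\}^{m+1}$, let $Z_\eta$ contain, for each $k$, the edge $0v_k$ if $\eta_k=0$ and the edge $u_kv_k$ if $\eta_k=1$. The set $Z_\eta$ is skew to $Y$, and $Z_\eta\cup Y$ spans $x_i$. So it suffices to find $\eta$ with
$$x_i\notin\cl(Y_0\cup Z_\eta),\qquad x_i\notin\cl(Z_\eta\cup x_j)\quad(j<i).$$

Let $J$ be the set of joints of $u_1,v_1,\dots,u_m,v_m$. The flat $\cl(Y_0\cup Z_\eta)$ is spanned by $J$ together with $0v_0$ or $u_0v_0$, so it depends only on $\eta_0$. If both choices of $\eta_0$ gave a flat containing $x_i$, then $x_i\in\cl(J)$ by \eqref{eq:cap}. This is false, since $v_0$ is in the support of $x_i$. Fix a value of $\eta_0$ that satisfies the first condition.

There remain $2^m$ choices of $\eta$. We claim that each $j<i$ rules out at most one. Let $\eta\ne\eta'$ be two of these choices. The set $Z_\eta\cup Z_{\eta'}$ is a forest contained in $\cl(Y_0\cup Z_\eta)$. This flat does not contain $x_j$, because $x_j\in Y\setminus Y_0$ and $Z_\eta$ is skew to $Y$. So $Z_\eta\cup Z_{\eta'}\cup x_j$ is independent. If $j$ rules out both $\eta$ and $\eta'$, then \eqref{eq:cap} gives
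$$x_i\in\cl\bigl((Z_\eta\cap Z_{\eta'})\cup x_j\bigr).$$
Take $k$ with $\eta_k\ne\eta'_k$. The flat on the right is contained in the span of the joints other than $b_{v_k}$, whereas $v_k$ is in the support of $x_i$. This proves the claim. Since $i-1<2^m$, a suitable $\eta$ exists.
\end{proof}

\begin{lemma}\label{lem:frame}
There are pairs of arbitrarily large rank in which every element is spanned by two joints.
\end{lemma}

\begin{proof}
We first find pairs of arbitrarily large rank in which all lengths are at most $m$. Suppose that, on the contrary, every pair of large rank has an element of length greater than $m$. We show by induction on $t$ that towers of height $t$ then occur in pairs of arbitrarily large rank, against Lemma \ref{lem:tower}. For $t=0$ there is nothing to prove.

Let $(M,R)$ have very large rank and a tower of height $t-1$, and put $U=V_1\cup\dots\cup V_{t-1}$. The pair $(M,R)/b(U)$ is based on the complete graph on $\{0\}\cup(V\setminus U)$, and it has an element $x$ of length greater than $m$. Choose a smallest set of edges of this graph that spans $x$ in $M/b(U)$, and let $I'$ consist of all but $m+1$ of them.

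The set $I'$ is skew to $b(U)$, so $(M,R)/I'$ still has the tower. By Lemma \ref{lem:short}, its rank is as large as we wish. In this pair, $x$ is spanned by $b(U)$ and $m+1$ further edges, but not by $b(U)$ and $m$ further edges. Hence $x$ has a support whose part $A$ outside $U$ satisfies $m+1\le|A|\le2m+2$. Contract all but $m+1$ of the joints of $A$. Take the remaining vertices of $A$ as $V_t$, and put $x_t=x$. This completes the induction.

Now take a pair of large rank $n$ with all lengths at most $m$. For each point, choose a set of at most $2m$ vertices whose joints span it. There are at most $\kappa n^2$ points, so these sets cover $O(n^2)$ triples of vertices. Fix $k\ge c+2$. A random $k$-subset of $V$ contains a given triple with probability $O(n^{-3})$. So for large $n$ some $k$-subset contains none of the covered triples. Contracting the joints outside this subset gives a pair of rank $k-c$ with the required property.
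\end{proof}

The next lemma is a statement about arbitrary matroids. It will be used again in Section 3.

\begin{lemma}\label{lem:group}
Let $M$ be a simple matroid, and let $b_1,\dots,b_k$ be $k\ge6$ points, any six of which are independent. Suppose that every point lies on a line $b_ub_v$, that each such line has exactly $\gamma+2\ge3$ points, and that every point has excess $\gamma(k-1)$. Then the points of $M$ can be identified with those of $\Q_k(G)$, for a group $G$ of order $\gamma$, so that every flat of $M$ is a flat of $\Q_k(G)$.
\end{lemma}

\begin{proof}
Let $E_{uv}=E_{vu}$ be the set of the $\gamma$ other points on the line $b_ub_v$. These sets are disjoint by \eqref{eq:cap}.

Let $x\in E_{uv}$, and let $x,y,y'$ be three points of a line other than $b_ub_v$. Their supports involve at most six of the $b_i$. Each of the three points is spanned by the other two, so no index occurs in just one of the supports. Both $y$ and $y'$ involve an index outside $\{u,v\}$. Hence their supports are $\{u,w\}$ and $\{v,w\}$, in some order, for some $w$. In particular the line has no fourth point. The excess of $x$ is therefore $\gamma$ plus the number of points $y\in\bigcup_{w\ne u,v}E_{vw}$ for which the line $xy$ is long. This is at most $\gamma+\gamma(k-2)$, and equality holds by hypothesis. So for distinct $u,v,w$, and for $x\in E_{uv}$ and $y\in E_{vw}$, the line $xy$ has a unique third point $x\circ y$, which lies in $E_{uw}$.

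Let $x\in E_{uv}$, $y\in E_{vw}$ and $y'\in E_{wt}$, with four distinct indices. Then
\begin{equation}\label{eq:assoc}
(x\circ y)\circ y'=x\circ(y\circ y').
\end{equation}
Indeed, both sides lie in $E_{ut}\cap\cl\{x,y,y'\}$. If they differed, this flat of rank at most $3$ would contain $b_u$, and then also $b_v,b_w,b_t$.

For distinct $u,v\ne1$ and $x\in E_{uv}$, define a bijection $\pi_{uv}(x):E_{1u}\to E_{1v}$ by $y\mapsto y\circ x$. Its inverse is $\pi_{vu}(x)$. For fixed $y$, the map $x\mapsto y\circ x$ is a bijection from $E_{uv}$ to $E_{1v}$. We compose maps from left to right. By \eqref{eq:assoc},
$$\pi_{uv}(x)\,\pi_{vw}(x')=\pi_{uw}(x\circ x').$$
Choose $y_u\in E_{1u}$ for each $u\ne1$, and put $e_{uv}=y_u\circ y_v$. This is the only $x\in E_{uv}$ for which $\pi_{uv}(x)$ sends $y_u$ to $y_v$. Hence $e_{uv}\circ e_{vw}=e_{uw}$. So the maps $\pi_{uv}(e_{uv})$ identify all the sets $E_{1u}$ with one set $\Omega$, and all the $y_u$ with one point $y_*\in\Omega$.

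Now $G_{uv}=\{\pi_{uv}(x):x\in E_{uv}\}$ is a set of $\gamma$ permutations of $\Omega$ that contains the identity, and $G_{uv}G_{vw}\subseteq G_{uw}$. It follows that all the $G_{uv}$ are one and the same group $G$, which acts simply transitively on $\Omega$. Label $x\in E_{uv}$ by $(u,v,\pi_{uv}(x))$, and label the point $y_*g$ of $E_{1u}$ by $(1,u,g)$. Then every line of $\Q_k(G)$ has rank $2$ in $M$. So the flats of $M$ are line-closed in $\Q_k(G)$, and Lemma \ref{lem:line} applies.
\end{proof}

\begin{proposition}\label{prop:quad}
In case \textup{(ii)}, there is a finite group $G$ such that $\Q_n^c(G)\in\C$ for all $n$.
\end{proposition}

\begin{proof}
Take a pair as in Lemma \ref{lem:frame}, with $M$ simple. If its rank is at least $5$, contracting a joint $b_w$ leaves as points exactly the points of the lines $b_ub_v$ with $u,v\ne w$, and these remain distinct. Each such line has between $3$ and $a_2$ points. Colour the sets $\{u,v\}$ by this number, apply Ramsey's theorem, and contract the joints outside a monochromatic set. We obtain a number $\gamma\ge1$ and pairs, of every rank $n\ge4$, in which each point lies on a line $b_ub_v$ and all these lines have $\gamma+2$ points. Hence
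\begin{equation}\label{eq:an}
a_n=(n+c)+\gamma\binom{n+c}2\qquad(n\ge4).
\end{equation}
Thus $\delta_n=\gamma(n+c-1)$ for $n\ge5$, and Lemma \ref{lem:group} applies when $n\ge6$. There are finitely many groups of order $\gamma$. So for one group $G$ and arbitrarily large $n$, there is $M\in\C$ of rank $n$, on the points of $Q=\Q_{n+c}(G)$, all of whose flats are flats of $Q$. Equivalently, $\cl_Q(X)\subseteq\cl_M(X)$ for every set $X$.

Fix $j\ge4$. Colour the flats of rank $n$ of $Q$ according to whether they span $M$. If $n$ is large, Theorem \ref{C} gives a flat $Z$ of $Q$, of rank $n-j$, above which this colouring is constant. We have $r(M/Z)\ge j$, and $\eps(M/Z)\le\eps(Q/Z)=a_j$ by \eqref{eq:an}. The sequence $(a_n)$ is strictly increasing, so $r(M/Z)=j$.

A basis of $M/Z$ is independent in $Q/Z$. Together with $Z$, it generates a flat of rank $n$ of $Q$ that spans $M$. Therefore all flats of rank $n$ above $Z$ span $M$. This means that every independent $j$-set of $Q/Z$ is a basis of $M/Z$. So $M/Z$ is the truncation of $Q/Z$ to rank $j$, and $\si(M/Z)\cong\Q_j^c(G)$.
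\end{proof}

Propositions \ref{prop:lin}, \ref{prop:exp} and \ref{prop:quad} prove Theorem \ref{thm:num}, and with it Theorem \ref{thm:main}.

\begin{corollary}
The only uniform families of supersolvable lattices are the classical families.
\end{corollary}

\begin{proof}
The classical lattices are supersolvable. Let $c\ge1$ and $n\ge3$. A hyperplane of $\N_n^c$ has corank at least $2$ in $\N_{n+c}$, so it misses some line. Hence $\N_n^c$ has no modular hyperplane.
\end{proof}

\section{Uniform lattices of large rank}

To pass from infinite families to single lattices, we show that the top of a uniform lattice controls the rest.

\subsection{Undoing a truncation}

\begin{lemma}\label{lem:erect}
Let $L$ be a uniform geometric lattice of rank $n\ge j\ge4$ whose upper intervals of rank $j$ are isomorphic to $\N_j^c$, where $\N$ is a classical family. Then $L$ is the truncation to rank $n$ of a uniform geometric lattice whose upper intervals of rank $j+c$ are isomorphic to $\N_{j+c}$.
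\end{lemma}

\begin{proof}
Let $M$ be the simple matroid of $L$. Let $Z$ be a flat of corank $i\in\{j-1,j\}$. Since $i\ge3$, the lines of $\si(M/Z)$ are those of $\N_{i+c}$. By Lemma \ref{lem:line}, the line-closed sets of $M/Z$ are the flats of a matroid $M_Z$ with simplification $\N_{i+c}$, and $M/Z$ is its truncation. If $Z\subset Z'$ are two such flats, then $M_{Z'}=M_Z/Z'$, since both sides are classical and have the same lines.

Put $\tilde r(X)=r(X)$ if $r(X)<n-j$. Otherwise choose a flat $Z$ of rank $n-j$ spanned by a subset of $X$, and put
$$\tilde r(X)=r(Z)+r_{M_Z}(X\setminus Z).$$
This does not depend on $Z$. Indeed, any two independent $(n-j)$-subsets of $X$ are connected by single exchanges. When two of them differ by one exchange, their union spans a flat $Z'$ of corank $j$ or $j-1$, and both give the value $r(Z')+r_{M_{Z'}}(X\setminus Z')$. Moreover $r=\min(\tilde r,n)$.

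The local rank axioms involve only four sets $X$, $X\cup e$, $X\cup f$ and $X\cup\{e,f\}$. If $r(X)\ge n-j$, one flat $Z$ serves for all four. Otherwise $\tilde r=r$ on all four. So $\tilde r$ is the rank function of a matroid $\tilde M$ whose truncation to rank $n$ is $M$.

The matroids $M$ and $\tilde M$ have the same flats of rank at most $n-j$. For such a flat $Y$, the matroid $\tilde M/Y$ results from $M/Y$ by the same construction. So its lattice of flats depends only on $r(Y)$, and it is $\N_{j+c}$ when $r(Y)=n-j$. The lemma follows.
\end{proof}

\subsection{Extending a Dowling geometry}
A \emph{frame} of a geometry isomorphic to $\Q_s(G)$, with $s\ge3$, is the set of joints for some isomorphism. If $|G|\ge2$ there is only one frame, because the joints are the points lying on two lines with at least four points. If $|G|=1$ the frames are the vertex stars of the complete graph. In both cases the following facts are immediate.
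\begin{itemize}
\item[(a)] A frame of a restriction isomorphic to $\Q_{s'}(G)$, with $s'\ge3$, is contained in a unique frame of the whole geometry.
\item[(b)] Let $B$ be a frame, and let $f\notin B$ lie on the line through $b,b'\in B$. Then $B\setminus b'$ is a frame of the contraction by $f$. The flat spanned by $B\setminus\{b,b'\}$ is skew to $f$, and contracting $f$ makes no further point parallel to one of its points.
\end{itemize}

\begin{lemma}\label{lem:dow}
Let $M$ be simple of rank $n\ge10$, and suppose that $\si(M/e)\cong\Q_{n-1}(G)$ for every point $e$. Then $M$ is a Dowling geometry.
\end{lemma}

\begin{proof}
Put $\gamma=|G|$. We first find a large Dowling restriction of $M$. If $\gamma\ge2$, choose points $e\ne f$ such that $f$ is not a joint of $M/e$ and $e$ is not a joint of $M/f$. This is possible by counting. Lines of $M$ have at most $\gamma+2$ points, so each $e$ excludes at most $(n-1)(\gamma+1)$ points $f$, while
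$$\eps(M)-1\ge n-1+\gamma\binom{n-1}2>2(n-1)(\gamma+1).$$
If $\gamma=1$, choose any two points.

The geometry $\si(M/\{e,f\})$ arises from $\si(M/e)$ by merging two vertices into one, and it arises from $\si(M/f)$ in the same way. Discard these merged vertices, of which there are at most two. What remains is a restriction isomorphic to $\Q_s(G)$, with $s\ge n-4\ge6$. Let $H$ be a set of elements of $M$ representing its points. By (b), $f\notin\cl(H\cup e)$ and $e\notin\cl(H\cup f)$. So $H$ is skew to $\{e,f\}$, and $M|H\cong\Q_s(G)$.

Let $b_1,\dots,b_s$ be a frame of $M|H$, and let $g\in H$ be a third point on the line $b_5b_6$. By (a), the $b_j$ with $j\ne6$ lie in a unique frame of $M/g$. Let $A$ represent the other members of this frame. Then $B=\{b_1,\dots,b_s\}\cup A$ is a basis of $M$.

Let $i\le4$. By (a), the $b_j$ with $j\ne i$ lie in a unique frame $B_i$ of $M/b_i$. Both $B_i\setminus b_6$ and $B\setminus\{b_i,b_6\}$ are frames of $M/\{b_i,g\}$ containing the $b_j$ with $j\ne i,6$. By (a) they consist of the same points. By (b), applied to $g$ in $M/b_i$, the elements of $A$ already represent members of $B_i$ in $M/b_i$. So $B\setminus b_i$ is a frame of $M/b_i$ for each $i\le4$.

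Consequently, the support in $B$ of any point has at most two elements after we remove any one of $b_1,\dots,b_4$. It therefore has at most two elements. A line spanned by two elements of $B$ neither gains nor loses points when we contract some $b_i$ not on it, with $i\le4$. So it has $\gamma+2$ points. Thus $\eps(M)=n+\gamma\binom n2$, and every point has excess $\gamma(n-1)$.

By Lemma \ref{lem:group}, every flat of $M$ is a flat of some $\Q_n(G')$, so $M$ is a quotient of $\Q_n(G')$. The two matroids have the same rank, so they are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Suppose that there are infinitely many exceptions. The lines of the lattices under consideration have at most $\ell$ points. So the number $a_n$ of atoms of an upper interval of rank $n$ satisfies $a_n\le1+(\ell-1)a_{n-1}$, and there are finitely many such lattices of each rank.

Form a tree whose vertices are the isomorphism classes of upper intervals of exceptions. The parent of a lattice is its upper interval of rank one less. This tree is infinite and finitely branching, so it has an infinite path, which is a uniform family. By Theorem \ref{thm:main}, some exception $L$ has upper intervals of rank $9$ isomorphic to $\N_9^c$, for a classical family $\N$. By Lemma \ref{lem:erect}, $L$ is a truncation of a uniform lattice $\tilde L$ whose upper intervals of rank $9+c$ are isomorphic to $\N_{9+c}$.
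\begin{itemize}
\item If $\N=\B$, the matroid of $\tilde L$ has no three-point line as a minor. So it has no circuit, and $\tilde L$ is Boolean.
\item If $\N=\PG(q)$, then $\tilde L$ is locally projective.
\item If $\N=\Q(G)$, apply Lemma \ref{lem:dow} to the upper intervals of $\tilde L$ in order of increasing rank. This shows that $\tilde L$ is a Dowling lattice.
\end{itemize}
In no case is $L$ an exception. \qed

\begin{remark}
The proof gives no bound for the rank of the exceptions. Nor do we list the uniform locally projective lattices; for their embedding in projective spaces, see Kantor \cite{Ka}. By Theorem \ref{thm:main}, only the projective geometries among them belong to an infinite uniform family.
\end{remark}

\section{Further results}

\subsection{The triangles that occur}
Call a triangle $W=(W(n,k))_{0\le k\le n}$ \emph{geometric} if there are geometric lattices of all ranks in which every upper interval of rank $j$ has exactly $W(j,k)$ elements of corank $k$, for all $j$ and $k$. No isomorphism between the intervals is required, and \eqref{eq:inv} still holds. Call the weights in Table~\ref{tab} \emph{classical}.

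\begin{theorem}\label{thm:tri}
A triangle $W$ is geometric if and only if there are classical weights $\omega$ and an integer $c\ge0$ such that
$$W(n,0)=1,\qquad W(n,k)=S_\omega(n+c,k+c)\quad(1\le k\le n).$$
A triangle $S_\omega$ is geometric if and only if $\omega_k=1$ for all $k$, or $\omega_k=q^k$ for a prime power $q$, or $\omega_k=1+\gamma k$ for a positive integer $\gamma$.
\end{theorem}

\begin{proof}
The displayed numbers are the Whitney numbers of $\N_n^c$. So the first statement follows from Theorem \ref{thm:num}, with $a_j=W(j,j-1)$.

Suppose that $S_\omega$ is geometric, with classical weights $\omega'$ and shift $c$. Compare the columns $k=1$ by means of \eqref{eq:gf}:
$$(1-\omega_0x)(1-\omega_1x)=(1-\omega'_0x)\cdots(1-\omega'_{c+1}x).$$
All the $\omega'_i$ are nonzero, so $c=0$. Then $\omega=\omega'$, because $S_\omega(n,n-1)=\omega_0+\dots+\omega_{n-1}$.
\end{proof}

\begin{corollary}\label{cor:JS}
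If $\omega_k$ is a polynomial in $k$ of degree at least $2$, then $S_\omega$ is not geometric. This applies to the Jacobi-Stirling numbers and to the central factorial numbers of even or odd indices, also after shifting the indices or rescaling the weights.
\end{corollary}

This particular consequence can also be read directly from Theorem \ref{A}.

\subsection{A poset for the Jacobi-Stirling numbers}
Corollary \ref{cor:JS} depends on the lattices being geometric. To see this, fix an integer $z\ge0$, and write $\min\pi$ for the set of minima of the blocks of a partition $\pi$.

\begin{definition}
For $n\ge1$, let $J_n(z)$ be the set of ordered pairs $(\pi_1,\pi_2)$, where $\pi_1$ is a partition of $[n]$, $\pi_2$ is a partition of $\{1-z,\dots,n\}$, and
$$\min\pi_2=\{1-z,\dots,0\}\cup\min\pi_1.$$
Order $J_n(z)$ by coarsening in both components.
\end{definition}

For $z=0$, these are the pairs of partitions that count the central factorial numbers in Dumont's model, as recalled in \cite[Corollary 3]{GZ}. Let $|x|$ denote the number of blocks of the first component of $x$.

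\begin{proposition}
For $x\in J_n(z)$ with $|x|=k$, the poset $\{y:y\ge x\}$ is isomorphic to $J_k(z)$. Moreover,
$$\#\{x:|x|=k\}=\JS_n^k(z),\qquad\sum_{|x|=k}\mu(\hat0,x)=\js_n^k(z).$$
\end{proposition}

\begin{proof}
Numbering the blocks of $x$ in the order of their minima gives the isomorphism. The letter $n$ is either a singleton in both partitions, or it joins one of $k$ blocks of $\pi_1$ and one of $k+z$ blocks of $\pi_2$. This is the recurrence for $S_\omega$ with $\omega_k=k(k+z)$, which proves the first formula. The computation \eqref{eq:inv} shows that the sums of M\"obius values form the inverse matrix, which proves the second.
\end{proof}

For example, $J_3(0)$ has five elements between its least and greatest elements, and $\mu(\hat0,\hat1)=4=\js_3^1(0)$.

\end{document}
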